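\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem{awlog}[thm]{Additional Assumption}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sF}{\mathscr F}
\newcommand{\mf}{\mathfrak}
\newcommand{\del}{\partial}
\newcommand{\dif}{\mathrm d}
\newcommand{\wt}{\widetilde}

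\begin{document}

\title{The birational Lipman--Zariski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blow up the tangent sheaf of a normal complex variety, normalize, and repeat. Does one reach a variety whose tangent sheaf is locally free? We prove that the answer is \emph{yes} for every surface, and in any dimension over the complement of a closed set of codimension three. Thus the process resolves a surface unless it stops at a counterexample to the Lipman--Zariski conjecture. In particular, it resolves all surfaces with a $\C^*$-action and all surface singularities with $p_g - g - b \le 2$. Termination was previously known for rational and for log canonical surface singularities.

The codimension bound is sharp. With or without normalization, the process runs forever on the cubic threefold $xyz = w^3$, and on an isolated toric singularity in each dimension at least three, although the Lipman--Zariski conjecture is true for toric varieties.
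\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

According to the Lipman--Zariski conjecture~\cite{Lip65}, local freeness of the tangent sheaf $\sT_X$ should force a complex variety $X$ to be smooth. This is true for graded rings~\cite{Hoc77}, for log canonical singularities~\cite{Dru14, GK14}, and for surface singularities of small genus~\cite{BG20}. Graf~\cite{Gra15} posed the same problem for reflexive $p$-forms. He found exceptions and classified the log canonical ones for $p = \dim X - 1$. Recently, a singular normal surface with free tangent sheaf was constructed in the preprint~\cite{OAI26}.

A smoothness criterion of this kind comes with a candidate for a canonical resolution of singularities: make the sheaf locally free by a blow-up, and repeat. For K\"ahler differentials one obtains the Nash blow-up. The criterion is then Nobile's theorem~\cite{Nob75}, and the hard part is termination. Normalized Nash blow-ups resolve surfaces by work of Hironaka~\cite{Hir83} and Spivakovsky~\cite{Spi90}, and they fail in dimension at least four~\cite{CDLL24}.

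For the tangent sheaf, let $\Bl(X) \to X$ be the universal modification on which the pull-back of $\sT_X$ modulo torsion is locally free. Write $X^+$ for its normalization. The \emph{derivation tower} of $X$ is the sequence
\[ X = X_0 \longleftarrow X_1 \longleftarrow X_2 \longleftarrow \cdots, \qquad X_{i+1} = X_i^+. \]
The \emph{unnormalized tower} is defined by $X_{i+1} = \Bl(X_i)$.

Barajas, Ch\'avez-Mart\'inez and Romano-Vel\'azquez asked whether iterated blow-ups of $\sT_X$ resolve singularities~\cite[Question~1]{BCR25}. They answered this affirmatively for curves and, allowing normalization, for rational and for log canonical surface singularities. A singular point with free tangent module is never modified, so the example of~\cite{OAI26} gives a negative answer in general. This leaves the question of termination open.

\begin{ques}[Birational Lipman--Zariski problem] \label{ques:main}
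Does the derivation tower of a normal variety become stationary? In other words, is the failure of the Lipman--Zariski conjecture the only obstruction to resolving singularities by blowing up the tangent sheaf?
\end{ques}

\subsection{Main results}

We answer Question~\ref{ques:main} in every dimension. The proofs do not depend on~\cite{OAI26}.

\subsubsection{Codimension two}

The first theorem needs no assumption on the singularities beyond normality.

\begin{thm}[Termination in codimension two] \label{thm:main}
Let $X$ be a normal complex variety. There are an integer $N$ and an open set $X^\circ \subset X$, with complement of codimension at least three, such that $\sT_{X_N}$ is locally free over $X^\circ$.

In particular, the derivation tower of every normal surface is stationary after finitely many steps.
\end{thm}

Every normal surface therefore has a canonical projective modification with locally free tangent sheaf. The known cases of the Lipman--Zariski conjecture now give resolution theorems. For a normal surface singularity, let $p_g$ be the geometric genus. On a log resolution, let $g$ be the sum of the genera of the exceptional curves and $b$ the first Betti number of their dual graph.

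\begin{cor}[Resolution of surfaces] \label{cor:res}
Let $X$ be a normal complex surface satisfying one of the following.
\begin{enumerate}
\item Every singular point of $X$ has $p_g - g - b \le 2$.
\item There is a non-trivial algebraic action of $\C^*$ on $X$.
\end{enumerate}
Then $X_N$ is smooth for $N \gg 0$.
\end{cor}

\subsubsection{Codimension three}

Theorem~\ref{thm:main} cannot be improved, even for singularities that are simultaneously toric, canonical, quotient and hypersurface singularities.

\begin{thm}[Non-termination in codimension three] \label{thm:toric}
Let $X$ be one of the following.
\begin{enumerate}
\item The cubic $\{ xyz = w^3 \} \subset \C^4$.
\item The anticanonical cone over the del Pezzo surface of degree six.
\item For $n \ge 3$, the cone over the permutohedral variety of dimension $n-1$, polarized as in Section~\ref{sec:examples}. It has an isolated singularity.
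\end{enumerate}
Then no member of the derivation tower of $X$ has locally free tangent sheaf. The same holds for the unnormalized tower.
\end{thm}

\subsection{Outline of proofs}

Theorem~\ref{thm:main} reduces to a statement on surfaces over a larger field. Suppose that $x_i \in X_i$ is an infinite sequence of points, each mapping to the previous one, at which the tangent sheaf is not free. None of them can be a rational singularity, and so a single divisorial valuation is centred at all of them. This first step is modelled on Hironaka's treatment of Nash blow-ups~\cite{Hir83}. Since vector fields lift along the tower, we obtain a fixed rational frame $D_1, \dots, D_n$ with the following property: the coefficients of any vector field at $x_i$ are regular at $x_{i+1}$.

Such a frame confines the tower to a finite graph, namely the dual graph of the divisor of $D_1 \wedge \dots \wedge D_n$ on a resolution. The extracted curves then have to accumulate along an edge. Near the limit point, a suitable combination of the $D_j$ can be given poles of arbitrarily high order while remaining a regular vector field. The obstructions to realizing these principal parts globally lie in a space of dimension at most $n \cdot p_g(x_0)$. So one of them is realized, and this contradicts the property of the frame.

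Theorem~\ref{thm:toric} is proved by symmetry. We show that a singular toric point with a suitable finite symmetry group always has another one above it.

\subsection{Open problems}

We do not know whether the unnormalized tower of a surface terminates, nor whether the derivation tower resolves every surface in $\C^3$. One can also ask Question~\ref{ques:main} for the sheaves of reflexive $p$-forms of~\cite{Gra15}. Our proof does not apply to them, because reflexive forms may acquire poles on a blow-up. Finally, we do not settle the Herzog--Vasconcelos conjecture, which predicts that a tangent sheaf of finite projective dimension is locally free.

\section{Preparations}

\subsection{Global conventions}

Let $k$ be an algebraically closed field of finite transcendence degree over $\C$. Varieties are integral, separated and of finite type over $k$. We always use the \emph{absolute} tangent sheaf $\sT_X = \Der_\C(\sO_X)$. It is coherent of rank
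\[ n = \dim X + \operatorname{trdeg}_\C k, \]
locally free on the smooth locus, and reflexive if $X$ is normal. If $X$ is smooth, then $\det \sT_X \cong \sO_X(-K_X)$. We regard $\sT_X$ as a subsheaf of $\Der_\C(K)$, where $K$ is the function field. For complex surfaces and for Theorem~\ref{thm:toric}, one only needs $k = \C$.

A prime divisor $G$ on a normal model of $K$ is identified with its strict transforms. We say that $G$ \emph{lies over} a point $x \in X$ if its valuation ring $\sO_G$ dominates $\sO_{X,x}$.

\subsection{Blowing up the tangent sheaf}

Let $\mf d_X$ be the image of $\bigwedge^n \sT_X$ in the one-dimensional space $\bigwedge^n \Der_\C(K)$. Then $\Bl(X)$ is the blow-up of $\mf d_X$, viewed as a fractional ideal~\cite{OZ91}. If $X = \Spec A$, it is covered by the charts
\[ \Spec A[\mf d_X / \eta], \qquad \eta = D_1 \wedge \dots \wedge D_n \ne 0, \quad D_j \in \Der_\C(A). \]
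By Cramer's rule, the coefficients of any derivation of $A$ in the basis $D_1, \dots, D_n$ belong to $\mf d_X / \eta$. For $X$ normal, $X^+ \to X$ is an isomorphism near $x$ if and only if $\sT_{X,x}$ is free.

\begin{lem}[Lifting vector fields] \label{lem:lift}
Local sections of $\sT_X$ are regular on $X^+$.
\end{lem}

\begin{proof}
Let $\delta \in \Der_\C(A)$. The Lie derivative $L_\delta$ preserves $\mf d_X$, because $\Der_\C(A)$ is closed under brackets. For $\eta' \in \mf d_X$, we get
\[ \delta \Big( \frac{\eta'}{\eta} \Big) = \frac{L_\delta \eta'}{\eta} - \frac{\eta'}{\eta} \cdot \frac{L_\delta \eta}{\eta} \in A[\mf d_X / \eta]. \]
So $\delta$ preserves this ring, and hence its normalization by Seidenberg's theorem~\cite{Sei66}.
\end{proof}

\subsection{Surface singularities}

For a closed point $x$ of a normal surface $X$ and a resolution $\pi \colon Y \to X$, we have $p_g(x) = \dim_k (R^1 \pi_* \sO_Y)_x$. The point is \emph{rational} if $p_g(x) = 0$. This is the case if $\pi^{-1}(x)$ is a chain of smooth rational curves.

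\begin{lem}[Points on a modification] \label{lem:pg}
Let $f \colon X' \to X$ be a proper birational morphism of normal surfaces, $x' \in X'$ a closed point, and $x = f(x')$.
\begin{enumerate}
\item We have $p_g(x') \le p_g(x)$.
\item If $x'$ is not rational, then on every resolution of $X$ there is an exceptional curve that lies over $x'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi' \colon Y' \to X'$ be a resolution. As $R^2 f_*$ vanishes on coherent sheaves, the map
\begin{equation} \label{eqn:leray}
R^1 (f \pi')_* \sF \longrightarrow f_* R^1 \pi'_* \sF
\end{equation}
is surjective for every coherent $\sF$. The sheaf $R^1 \pi'_* \sF$ has finite support, so taking $\sF = \sO_{Y'}$ proves~(1).

Now let $Y \to X$ be a resolution, and let $Z$ be the normalized graph of $X' \dashrightarrow Y$. If the fibre of $Z$ over $x'$ is finite, then $Z \to X'$ is an isomorphism near $x'$ by Zariski's main theorem. In that case $x'$ is rational, by~(1) applied to $Z \to Y$. So the fibre contains a curve. This curve is not contracted in $Y$, since $Z \to X' \times Y$ is finite. This proves~(2).
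\end{proof}

\begin{dfn}[Threads]
A \emph{thread} in the derivation tower of a normal surface is an infinite sequence of closed points $x_i \in X_i$ such that $x_{i+1}$ maps to $x_i$ and no $\sT_{X_i, x_i}$ is free.
\end{dfn}

The points of $X_i$ where $\sT_{X_i}$ is not free form an inverse system of finite sets. Hence a tower that never becomes stationary has a thread. The next lemma is in~\cite{BCR25} for $k = \C$. The argument goes back to~\cite{AV85}.

\begin{lem}[Rational singularities] \label{lem:rational}
No point of a thread is rational.
\end{lem}

\begin{proof}
After renumbering and shrinking, assume that $x_0$ is rational and is the only singular point of the affine surface $X_0$. Let $\pi \colon Y \to X_0$ be the minimal resolution and $\sF = \pi^* \sT_{X_0} / \text{torsion}$. As $\sF$ is globally generated, $H^1(Y, \sF) = 0$. Reflexivity of $\sT_{X_0}$ gives $H^0(Y, \sF) = H^0(Y, \sF^{**})$. So the finite length sheaf $\sF^{**} / \sF$ has no sections, and $\sF$ is locally free.

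Thus $\pi$ factors through $X_1$. Since $X_1 \to X_0$ contracts a curve, fewer curves of $Y$ lie over $x_1$ than over $x_0$. The point $x_1$ is rational by Lemma~\ref{lem:pg}. Repeating the argument, we reach a smooth point $x_i$, which is absurd.
\end{proof}

\subsection{Toroidal models} \label{sec:toroidal}

Let $\Delta$ be a reduced simple normal crossing divisor on a smooth surface $Y$. A \emph{toroidal model} is obtained by blowing up a node of $\Delta$, replacing $\Delta$ by its reduced total transform, and repeating this finitely often. We write $\Delta$ for the boundary on each of these models and call its components \emph{toroidal divisors}. Any two toroidal models are dominated by a third. We will use three standard facts.

\begin{enumerate}
\item[(T1)] At a node with local equation $st = 0$, the sheaf $\sT_Y(-\log \Delta)$ has a basis dual to $\dif s / s$, $\dif t / t$, $\dif \tau_1, \dots, \dif \tau_{n-2}$. Here the $\tau_j$ are a transcendence basis of $k / \C$. This sheaf pulls back to the corresponding sheaf on any toroidal model.
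\item[(T2)] A nonzero coherent fractional ideal on an open subset of $Y$ becomes principal at all nodes over that subset, on a suitable toroidal model. Indeed, it has only finitely many base points, infinitely near ones included. Blow up those that are nodes, as long as there are any.
\item[(T3)] Label the two branches of a node by $\frac 01$ and $\frac 11$. Give the label $\frac{a+c}{b+d}$ to the curve obtained by blowing up the node between $\frac ab$ and $\frac cd$. This identifies the two branches and the toroidal divisors over the node with $\Q \cap [0,1]$. We call this set an \emph{edge}. On each toroidal model, the members of the edge that are present form a chain, in increasing order.
\end{enumerate}

\section{Termination for surfaces}

This section is devoted to the following result.

\begin{thm}[Termination over $k$] \label{thm:surface}
The derivation tower of a normal surface over $k$ becomes stationary.
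\end{thm}

Suppose that $(x_i)$ is a thread. Write $R_i = \sO_{X_i, x_i}$, and let $T_i$ and $\mf d_i$ be the stalks of $\sT_{X_i}$ and $\mf d_{X_i}$ at $x_i$. By Lemma~\ref{lem:lift}, we have $T_i \subset T_{i+1}$ and $\mf d_i \subset \mf d_{i+1}$.

\subsection{A frame that never changes}

\begin{clm} \label{clm:E}
On every resolution of $X_0$, some curve $E$ lies over all the $x_i$.
\end{clm}

\begin{proof}
The curves lying over $x_i$ form a finite set, which decreases with $i$. It is non-empty by Lemmas~\ref{lem:pg} and~\ref{lem:rational}.
\end{proof}

Fix such an $E$, and choose $u, v \in R_0$ algebraically independent over $k$. Pairing with $\dif u \wedge \dif v \wedge \dif \tau_1 \wedge \dots \wedge \dif \tau_{n-2}$ embeds $\mf d_i$ into $R_i \subset \sO_E$. So the ascending chain $\mf d_i \sO_E$ is eventually constant. Dropping the first terms of the tower, we may assume that it is constant.

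Choose $D_1, \dots, D_n \in T_0$ such that $\eta = D_1 \wedge \dots \wedge D_n$ generates $\mf d_0 \sO_E$. By construction of the tower, $\mf d_i R_{i+1}$ is generated by one element $\eta_i$. The quotient $\eta / \eta_i \in R_{i+1}$ is a unit in $\sO_E$. As $\sO_E$ dominates $R_{i+1}$, it is a unit in $R_{i+1}$. We have thus achieved the following.

\begin{awlog} \label{ass:frame}
For all $i \ge 0$, we have $1 \in \mf d_i / \eta \subset R_{i+1}$. In particular,
\[ T_i \subset R_{i+1} D_1 \oplus \dots \oplus R_{i+1} D_n. \]
\end{awlog}

Shrink $X_0$ so that it is affine, the $D_j$ are regular on it, and $x_0$ is its only singular point. Let $B$ be the reduced zero divisor of $\eta$. It passes through $x_0$, since otherwise the $D_j$ would be a basis of the reflexive module $T_0$. We may assume that $B$ is smooth away from $x_0$.

\subsection{The divisor of the frame}

On any resolution of $X_0$, the section $\eta$ defines an anticanonical divisor $\dv(\eta)$.

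\begin{clm} \label{clm:res}
There is a resolution $Y \to X_0$, isomorphic away from $x_0$, such that the reduced preimage $\Delta$ of $B$ has simple normal crossings and
\[ W := \dv(\eta) - \Delta \]
is effective and supported on $\Delta$. The same then holds on all toroidal models.
\end{clm}

\begin{proof}
On the minimal resolution, write $\dv(\eta) = B' + Z$, with $Z$ exceptional and $B' \ge 0$ supported on the strict transform of $B$. The canonical divisor is relatively nef, so $Z \cdot G \le -B' \cdot G \le 0$ for all exceptional curves $G$. For some $G$, the last inequality is strict. The exceptional locus is connected and negative definite, so every exceptional curve has positive coefficient in $Z$.

Now blow up singular points of the reduced preimage of $B$ until it has simple normal crossings. At each centre, $\dv(\eta)$ has multiplicity $m \ge 2$, and the new curve gets the coefficient $m - 1 \ge 1$. This applies to blow-ups of nodes, too.
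\end{proof}

Let $\varphi(G) \ge 0$ denote the coefficient of a toroidal divisor $G$ in $W$. On a given toroidal model, let $\val(G)$ be the number of nodes of $\Delta$ on $G$.

\begin{clm} \label{clm:positive}
If a component $G$ of $\Delta$ lies over $x_0$ and $\varphi(G) = 0$, then $G$ is rational and $\val(G) = 1$.
\end{clm}

\begin{proof}
By adjunction,
\[ 0 \le W \cdot G = 2 - 2 g(G) - \val(G). \]
We have $\val(G) \ge 1$, because the exceptional locus is connected and meets the strict transform of $B$. Hence $G$ is rational and $\val(G) \le 2$.

Suppose that $\val(G) = 2$. Then $W \cdot G = 0$, so $\varphi$ vanishes on the neighbours of $G$. An exceptional neighbour $G_1$ is therefore rational with $\val(G_1) \le 2$. If $\val(G_1) = 1$, then $G_1$ would be disjoint from $W$ although $W \cdot G_1 = 1$. So $\val(G_1) = 2$. Continuing in this way, we see that all exceptional curves are rational with two nodes. They do not form a cycle, since one of them meets the strict transform of $B$. So they form a chain, and $x_0$ is rational. This contradicts Lemma~\ref{lem:rational}.
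\end{proof}

Let $\mf c$ be the fractional ideal sheaf generated by the coefficients, in the basis $D_1, \dots, D_n$, of the local sections of $\sT_Y(-\log \Delta)$. Away from $\Delta$, it equals $\sO_Y$. By~(T1), it is compatible with passing to toroidal models. By~(T2), we may replace $Y$ by a toroidal model and assume that $\mf c$ is principal at every node. We also arrange that two components of $\Delta$ meet at most once. From now on $Y$ is fixed, and $E \subset Y$ is a curve as in Claim~\ref{clm:E}.

Put $\alpha(G) = -\ord_G \mf c$. Consider a node $P = G \cap G'$ on a toroidal model, with $G = \{ s = 0 \}$ and $G' = \{ t = 0 \}$. Then $\mf c_P$ is generated by $s^{-\alpha(G)} t^{-\alpha(G')}$. So the exceptional curve $G''$ of the blow-up of $P$ satisfies
\begin{equation} \label{eqn:additive}
\alpha(G'') = \alpha(G) + \alpha(G').
\end{equation}
Let $\del_l = \sum_j m_{lj} D_j$, $1 \le l \le n$, be a basis of the logarithmic vector fields at $P$. The determinant of $(m_{lj})$ lies in $\mf c_P^n$ and has order $-\varphi(G)$ along $G$. Hence
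\begin{equation} \label{eqn:alpha}
\alpha(G) \ge \varphi(G) / n \ge 0.
\end{equation}
One of the entries $m_{lj}$ generates $\mf c_P$. For the corresponding $l$, we obtain
\begin{equation} \label{eqn:delta}
\delta := s^{\alpha(G)} t^{\alpha(G')} \del_l = \sum_j a_j D_j, \quad \text{with all $a_j \in \sO_P$ and some $a_j$ a unit.}
\end{equation}

\subsection{The tower stays on a finite graph}

\begin{clm} \label{clm:models}
There is a sequence of toroidal models $Y = Y_0 \leftarrow Y_1 \leftarrow \cdots$ with the following property. For each $i$, the map $Y_i \dashrightarrow X_i$ restricts to a proper morphism $\pi_i \colon V_i \to U_i$, where $V_i \subset Y_i$ is open and $U_i$ is an affine neighbourhood of $x_i$. Moreover, $\pi_i$ is an isomorphism away from $x_i$.
\end{clm}

\begin{proof}
Assume that $Y_i$ has been constructed. The property persists if we replace $Y_i$ by a higher toroidal model, since all nodes lie over $x_0$ and we may shrink $U_i$ to avoid those that do not lie over $x_i$.

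Consider the fractional ideal $\mf a = (\mf d_{U_i} / \eta) \cdot \sO_{V_i}$. It contains $1$, and it equals $\sO_{V_i}$ away from $\Delta$. By~(T2), there is a toroidal model $Y_{i+1} \to Y_i$ such that $\mf a$ is principal at all nodes in the preimage $V$ of $V_i$. Let $V^\circ \subset V$ be the open set where $\mf a$ is invertible. We get a morphism $V^\circ \to X_{i+1}$.

Let $G \subset Y_{i+1}$ be a curve lying over $x_{i+1}$. Such a curve exists, for instance $E$. It is a complete curve in $V$ and a component of $\Delta$. By Assumption~\ref{ass:frame}, the sections of $\mf a$ have no pole along $G$. So $\mf a = \sO_V$ at every point of $G$ that is not a node. Hence $G \subset V^\circ$. It follows that the fibre of $V^\circ$ over $x_{i+1}$ is non-empty and complete.

Choose a projective birational morphism $\wt V \to V$ from a smooth surface, isomorphic over $V^\circ$, that makes $\mf a$ invertible. Then $\wt V$ is proper and birational over a neighbourhood of $x_{i+1}$, so its fibre over $x_{i+1}$ is connected. The part of this fibre inside $V^\circ$ is open, closed and non-empty. So it is the whole fibre, and the closed image of $\wt V \setminus V^\circ$ misses $x_{i+1}$. Any sufficiently small affine neighbourhood $U_{i+1}$ of $x_{i+1}$ now has the required property.
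\end{proof}

Let $S_i$ be the set of toroidal divisors lying over $x_i$. The fibre $C_i = \pi_i^{-1}(x_i)$ is a connected curve. Its components are the members of $S_i$ that appear on $Y_i$.

We have $S_{i+1} \subsetneq S_i$. Indeed, the fibre of $X_{i+1}$ over $x_i$ is connected, and it is not a point because $T_i$ is not free. So one of its curves passes through $x_{i+1}$. This curve appears on $V_{i+1}$ and lies over $x_0$, so it is toroidal. It belongs to $S_i \setminus S_{i+1}$.

\begin{clm} \label{clm:edge}
There are an edge $I = \Q \cap [0,1]$ of $(Y, \Delta)$ and an index $i_1$ such that
\[ I \setminus S_i = \Q \cap [b_i, c_i] \quad \text{for all $i \ge i_1$,} \]
where $b_i$ and $c_i$ appear on $Y_i$, and the sequence $(b_i)$ is non-increasing and not eventually constant.
\end{clm}

\begin{proof}
Consider the chain of curves on $Y_i$ that belong to a given edge $I$. Those not contained in $C_i$ are consecutive in this chain. Otherwise, they would separate a curve of $C_i$ in the interior of the edge from $E$, whereas $C_i$ is connected. A toroidal divisor over the node between two adjacent curves is in $S_i$ if and only if one of these two curves is. So $I \setminus S_i$ is either empty or a closed interval whose endpoints appear on $Y_i$.

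These intervals increase with $i$. There are finitely many edges, and $S_{i+1} \ne S_i$. So for some edge, one of the endpoints moves infinitely often. We orient the edge so that this is the left endpoint.
\end{proof}

Put $r = n \cdot p_g(x_0) + 1$.

\begin{clm} \label{clm:node}
There is a node $P = G \cap G'$ on a toroidal model $Y'$, with $G < G'$ in $I$, such that
\begin{enumerate}
\item $G \in S_i$ for all $i$,
\item $b_i < G' < c_i$ for $i \gg 0$, and
\item $\alpha(G') \ge r$.
\end{enumerate}
\end{clm}

\begin{proof}
Let $\xi = \lim b_i \in \R$. Then $\xi < b_i$ for all $i \ge i_1$. Start with the node that defines $I$. Repeatedly blow up the node and pass to the new node whose branches satisfy $G_\nu \le \xi < G'_\nu$. By~(T3), the labels $G'_\nu$ tend to $\xi$, so $G'_{\nu+1} \ne G'_\nu$ for infinitely many $\nu$. Property~(1) holds for all $G_\nu$. Property~(2) holds as soon as $G'_\nu < b_{i_1}$, since $b_{i_1} \le c_i$.

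We have $\varphi(G_\nu) > 0$. Otherwise, Claim~\ref{clm:positive} would show that $G_\nu$ is the left end of $I$, is rational, and has a single node. For $i \ge i_1$, the connected curve $C_i$ would then be a chain of rational curves in $I$, contradicting Lemma~\ref{lem:rational}. So $\alpha(G_\nu) \ge 1$ by~\eqref{eqn:alpha}. By~\eqref{eqn:additive}, $\alpha(G'_\nu)$ increases whenever $G'_\nu$ changes. Hence~(3) holds for $\nu \gg 0$.
\end{proof}

\subsection{A vector field with a forbidden coefficient}

Fix $P \in Y'$ as in Claim~\ref{clm:node}, and fix $i$ with $b_i < G' < c_i$. After blowing up further nodes, we may assume that there is a morphism $\rho \colon Y_i \to Y'$. On $Y_i$, the chain from $G$ to $G'$ has the form
\[ G = H_0, \ H_1, \ \dots, \ H_{q-1}, \ H_q = b_i, \ H_{q+1}, \ \dots, \ G', \]
where $H_0, \dots, H_{q-1} \subset C_i$. The curves $H_{q+1}, \dots, G'$ and all their neighbours in $\Delta$ belong to $[b_i, c_i]$. So $H_{q+1}, \dots, G'$ are disjoint from $C_i$. Shrinking $U_i$, we may assume that they are disjoint from $V_i$. Then the effective Cartier divisor
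\[ \Theta = (\rho^* G')|_{V_i} \]
is supported on $H_1 \cup \dots \cup H_q$, and $\rho$ maps its support to the point $P$.

Let $s$, $t$ and $\delta = \sum a_j D_j$ be as in~\eqref{eqn:delta}. For $\lambda \in k^r$, put
\[ p_\lambda = \lambda_1 t^{-1} + \dots + \lambda_r t^{-r}. \]
The functions $p_\lambda a_j$ are sections of $\sO_{V_i}(r \Theta)$ near the support of $\Theta$. They therefore define global sections of $\sO_{V_i}(r \Theta) / \sO_{V_i}$. The connecting homomorphism gives a linear map
\[ k^r \longrightarrow H^1(V_i, \sO_{V_i})^{\oplus n}. \]
The target has dimension $n \cdot p_g(x_i) < r$, by Lemma~\ref{lem:pg}. Pick $\lambda \ne 0$ in the kernel. Then there are $g_1, \dots, g_n \in H^0(V_i, \sO_{V_i}(r \Theta))$ such that each $g_j - p_\lambda a_j$ is regular near the support of $\Theta$. Set
\[ \zeta = \sum_j g_j D_j \in \Der_\C(K). \]

\begin{clm} \label{clm:zeta}
We have $\zeta \in T_i$.
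\end{clm}

\begin{proof}
By reflexivity, it suffices to show that $\zeta$ is regular on $U_i \setminus \{ x_i \} = V_i \setminus C_i$. The $D_j$ are regular there by Lemma~\ref{lem:lift}. So $\zeta$ is regular away from $\Theta$. Near the support of $\Theta$, it differs from
\[ p_\lambda \delta = s^{\alpha(G)} \big( t^{\alpha(G')} p_\lambda \big) \del_l \]
by a combination of the $D_j$ with regular coefficients. Since $\alpha(G) \ge 0$ and $\alpha(G') \ge r$, the field $p_\lambda \delta$ is a regular logarithmic vector field at $P$. By~(T1), it remains regular on $Y_i$ near $\rho^{-1}(P)$.
\end{proof}

By Claim~\ref{clm:zeta} and Assumption~\ref{ass:frame}, all $g_j$ belong to $R_{i+1}$. The curve $G$ lies over the closed point $x_{i+1}$, so each $g_j|_G$ is constant.

On the other hand, choose $j$ such that $a_j$ is a unit at $P$. The function $t$ restricts to a local coordinate on $G$ at $G \cap H_1$. So $p_\lambda a_j|_G$ has a pole at this point, and hence so does $g_j|_G$. This contradiction proves Theorem~\ref{thm:surface}. \qed

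\section{Termination in codimension two and resolution}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $X$ be a normal complex variety of dimension $n$. Let $z$ be the generic point of a component $Z$ of its singular locus of codimension two. On an affine neighbourhood of $z$, choose functions $\tau_1, \dots, \tau_{n-2}$ whose restrictions to $Z$ are algebraically independent. The generic fibre $S$ of the map they define is a normal surface over $\C(\tau_1, \dots, \tau_{n-2})$, and $z \in S$. Let $k$ be the algebraic closure of this field. Then $S_k$ is a finite disjoint union of normal surfaces over $k$.

The formation of $\Der_\C$, of blow-ups and of normalizations commutes with localization and with separable algebraic base field extension. So the derivation tower of $S_k$ is the base change of that of $X$. By Theorem~\ref{thm:surface} and faithful flatness, $\sT_{X_N}$ is free at every point over $z$ for $N \gg 0$.

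There are finitely many such points $z$, so one $N$ works for all of them. The locus where $\sT_{X_N}$ is not locally free has closed image in $X$. This image lies in the singular locus and contains none of the points $z$. Hence it has codimension at least three. \qed

\subsection{Proof of Corollary~\ref{cor:res}}

By Theorem~\ref{thm:main}, $\sT_{X_N}$ is locally free for $N \gg 0$. Suppose that $x' \in X_N$ is singular, and let $x \in X$ be its image.

For~(1), choose a resolution $\pi' \colon Y \to X_N$ such that the reduced fibre $E$ of $\pi \colon Y \to X$ over $x$ has simple normal crossings. Let $E' \subset E$ be the reduced fibre over $x'$. Since $h^0(\sO_E) = 1$ and $h^1(\sO_E) = g + b$, we have
\[ (p_g - g - b)(x) = \dim \big( R^1 \pi_* \sO_Y(-E) \big)_x, \]
and likewise for $x'$. Consider the maps
\[ \big( R^1 \pi_* \sO_Y(-E) \big)_x \longrightarrow \big( R^1 \pi'_* \sO_Y(-E) \big)_{x'} \longrightarrow \big( R^1 \pi'_* \sO_Y(-E') \big)_{x'}. \]
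The first is surjective by~\eqref{eqn:leray}. The second is surjective because $E - E'$ is finite over a neighbourhood of $x'$. So $x'$ also satisfies $p_g - g - b \le 2$. But a normal surface germ with this property and with free tangent sheaf is smooth~\cite[Thm.~1]{BG20}.

For~(2), note that the action lifts to $X_N$ and fixes $x'$. A singular fixed point of a normal $\C^*$-surface is either a cyclic quotient singularity or the vertex of a positively graded affine surface~\cite{FZ03}. The first case is excluded by~\cite{BG20} as before. The second is excluded by Hochster's theorem~\cite{Hoc77}: a finitely generated positively graded reduced $\C$-algebra whose derivation module is free at the vertex is a polynomial ring. \qed

\section{Non-termination in codimension three}

In this section, $k = \C$.

\subsection{A chart of the blow-up}

Let $M$ be a lattice of rank $n$, and let $\Gamma \subset M$ be a finitely generated submonoid that generates $M$ as a group. The module $\Der_\C \C[\Gamma]$ is $M$-graded. Its homogeneous elements of degree $m$ have the form
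\[ \del_{m,v} \colon \chi^\gamma \longmapsto \langle \gamma, v \rangle \chi^{\gamma + m}, \qquad v \in M^* \otimes \C. \]
Let $\Lambda \supset \Gamma$ be the set of degrees that occur, and let $\Gamma'$ be the monoid generated by $\Lambda$.

\begin{lem}[The invariant chart] \label{lem:chart}
The monoid $\Gamma'$ is finitely generated, and $\Spec \C[\Gamma']$ is an open subset of $\Bl(\Spec \C[\Gamma])$.
\end{lem}

\begin{proof}
Let $\eta$ be the wedge product of a basis of the derivations of degree zero. The fractional ideal $\mf d / \eta$ is spanned by certain monomials $\chi^{m_1 + \dots + m_n}$ with $m_j \in \Lambda$. It contains $\chi^m$ for each $m \in \Lambda$, as one sees by wedging $\del_{m,v}$ with $n - 1$ suitable derivations of degree zero. Hence $\C[\Gamma][\mf d / \eta] = \C[\Gamma']$.
\end{proof}

Let $\sigma \subset M^* \otimes \R$ be the cone dual to $\Gamma$. It contains no line. By a \emph{ray} of $\sigma$ we mean the primitive lattice vector on an extremal ray. The following is Demazure's description of toric vector fields~\cite{Dem70}.

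\begin{lem}[Degrees of vector fields] \label{lem:roots}
If $m \in \Lambda$, then $\langle m, e \rangle \ge 0$ for all rays $e$ of $\sigma$ with at most one exception. For the exceptional ray, $\langle m, e \rangle = -1$.
\end{lem}

\begin{proof}
By~\cite{Sei66}, $\del_{m,v}$ is regular on the normalization. Regularity along the toric divisor of $e$ means that either $\langle m, e \rangle \ge 0$, or $\langle m, e \rangle = -1$ and $v \in \C e$. Distinct rays are not proportional.
\end{proof}

\subsection{Symmetric monoids}

Let $n \ge 3$, and let $A = \{ \mu \in \Z^n : \sum \mu_j = 0 \}$ be the root lattice of type $A_{n-1}$. We identify $A_\R = A \otimes \R$ with its dual using the standard inner product. The group $H = \mf S_n \times \{ \pm 1 \}$ acts absolutely irreducibly on $A_\R$. We let it act on $M = A \oplus \Z$, trivially on the second summand.

\begin{dfn}[Symmetric monoids]
A monoid $\Gamma \subset M$ as above is \emph{symmetric} if it is $H$-invariant and $c > 0$ for every nonzero $(\mu, c) \in \Gamma$.
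\end{dfn}

\begin{prp}[Symmetry persists] \label{prp:symmetric}
If $\Gamma$ is symmetric, then so are $\Gamma'$ and its saturation. Furthermore, the tangent sheaf of $\Spec \C[\Gamma]$ is not locally free.
\end{prp}

\begin{proof}
The set $\Lambda$ is $H$-invariant. For the first assertion, we have to show that every nonzero $m = (\mu, c) \in \Lambda$ satisfies $c > 0$. Suppose that $c \le 0$.

The vector $(0,1)$ is in the interior of $\sigma$, so $m$ is negative on some ray $e = (v, h)$. By Lemma~\ref{lem:roots}, we have $\langle m, e \rangle = -1$, and $m$ is non-negative on all other rays. Since $(-v, h) \in \sigma$ and $\sigma$ contains no line, $h > 0$. Since $e$ is not in the interior, $v \ne 0$.

By irreducibility, the orbit $Hv$ contains elements $v' \ne \pm v$. For each of them, $(v', h)$ and $(-v', h)$ are rays different from $e$, and hence $ch \ge |\langle \mu, v' \rangle|$. It follows that
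\[ c = 0, \qquad \langle \mu, v \rangle = -1, \qquad \langle \mu, v' \rangle = 0 \quad \text{for all } v' \in Hv \setminus \{ \pm v \}. \]
By Schur's lemma, the vector $\sum_{v' \in Hv} \langle \mu, v' \rangle v' = -2v$ is a multiple of $\mu$. So $v = -\mu / |\mu|^2$.

As $v \in A^*$, the number $\langle \beta, \mu \rangle / |\mu|^2$ is an integer for every root $\beta$. Now $|\mu|^2 \ge 2 = |\beta|^2$, so $|\langle \beta, \mu \rangle| \le |\mu|^2$, with equality only for $\beta = \pm \mu$. Hence at most one pair of roots $\pm \beta$ fails to be orthogonal to $\mu$. But $\mu \ne 0$, so there are at least $n - 1 \ge 2$ pairs of indices $j < l$ with $\mu_j \ne \mu_l$. This contradiction proves the first assertion.

The ring $\C[\Gamma]$ is positively graded by $c$, and we have just seen that it has no derivation of negative degree. So it is not a polynomial ring. By Hochster's theorem~\cite{Hoc77}, its derivation module is not free at the vertex.
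\end{proof}

\subsection{Proof of Theorem~\ref{thm:toric}} \label{sec:examples}

Suppose that a member of either tower has an open subset $\Spec \C[\Gamma]$ with $\Gamma$ symmetric. By Lemma~\ref{lem:chart} and Proposition~\ref{prp:symmetric}, so do all later members, and none of them has locally free tangent sheaf. It remains to find such an open subset in each case.

For~(3), let $\Pi \subset A_\R$ be the convex hull of the $\mf S_n$-orbit of $(n-1, n-3, \dots, 1-n)$. This is an $H$-invariant lattice polytope. The primitive edge vectors at each vertex are a system of simple roots, and so they form a basis of $A$. Thus $\Pi$ defines a smooth polarized toric variety, the permutohedral variety. The cone over it is $\Spec \C[\Gamma]$, where $\Gamma$ consists of the lattice points in the cone over $\Pi \times \{ 1 \}$. This monoid is symmetric.

For~(2), take $n = 3$ and use the hexagon spanned by the six roots instead of $\Pi$. We obtain a symmetric monoid $\Gamma_6$ with
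\[ \C[\Gamma_6] = \C[w, \, w u_1^{\pm 1}, \, w u_2^{\pm 1}, \, w u_3^{\pm 1}], \qquad u_1 u_2 u_3 = 1. \]

For~(1), put $x = w u_1$, $y = w u_2$ and $z = w u_3$. The cubic is the normal toric variety whose monoid $\Gamma \subset M$ is generated by $x, y, z, w$. Evaluation on its three rays identifies $M$ with the set of integer triples whose entries are congruent modulo $3$. Under this identification, $\Gamma$ is the set of non-negative triples, $x = (3,0,0)$ and $w = (1,1,1)$.

By Lemma~\ref{lem:roots}, an element of $\Lambda \setminus \Gamma$ is, up to permutation, the sum of $(-1,2,2)$ and an element of $\Gamma$. The triple $(-1,2,2)$ corresponds to $w^2 / x = w u_1^{-1}$. It does belong to $\Lambda$, being the degree of the vector field $3 w^2 \del_x + yz \, \del_w$. So $\Gamma' = \Gamma_6$, which is saturated. Hence the first blow-up of the cubic, normalized or not, contains $\Spec \C[\Gamma_6]$ as an open subset. The vertex of this subset maps to the vertex of the cubic, where $w^2 / x$ is not regular. So the first blow-up is not an isomorphism, and the tangent sheaf of the cubic is not locally free either. \qed

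\end{document}
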